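\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The ``Riemann hypothesis'' for Ehrhart polynomials\\ associated to complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higashitani, Kummer and Micha{\l}ek conjectured that the Ehrhart polynomial of the symmetric edge polytope of a complete multipartite graph has all its zeros on the line of real part $-1/2$. For complete bipartite graphs they proved this when one side has at most three vertices. We prove it for all complete bipartite graphs, and we show that the zeros are simple.
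\end{abstract}

\section{Introduction}
If $P$ is a lattice polytope of dimension $d$, the number of lattice points in $kP$ is a polynomial $E_P(k)$, the {\it Ehrhart polynomial}. When $P$ is reflexive, it has the functional equation
$$E_P(-1-k)=(-1)^dE_P(k).$$
One may then ask whether its zeros lie on the line of symmetry $\Re k=-\frac12$, called the {\it canonical line}. This ``Riemann hypothesis'' fails in general, and it has been established for rather few infinite families.

Every connected graph $G$ gives a reflexive polytope, its {\it symmetric edge polytope}
$$P_G:=\operatorname{conv}\{\pm(\mathbf e_v-\mathbf e_w): vw \text{ is an edge of } G\}.$$
The following is the first part of Conjecture 4.10 of \cite{HKM}.

\begin{conj}[Higashitani--Kummer--Micha{\l}ek]
If $G$ is a complete multipartite graph, then all zeros of $E_{P_G}$ lie on the canonical line.
\end{conj}

In this paper we settle the bipartite case. Let $E_{a,b}$ be the Ehrhart polynomial attached to $K_{a+1,b+1}$. It has degree $a+b+1$.

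\begin{thm}\label{main}
For all integers $a,b\ge0$, the zeros of $E_{a,b}(k)$ are simple and lie on the line $\Re k=-\frac12$.
\end{thm}

The location of the zeros was known for $\min(a,b)\le2$ and, by computation, for graphs with at most ten vertices \cite{HKM}. The theorem implies in particular that all coefficients of $E_{a,b}$ are positive.

\medskip\noindent{\bf Example.} For $K_{4,4}$, with $s=2k+1$,
$$E_{3,3}(k)=\frac{7s^7+247s^5+1693s^3+1893s}{3840}.$$
The zeros are $-\frac12+ix$ with $x=0$ and $x\approx\pm0.589,\ \pm1.354,\ \pm2.577$.

\section{Background, method, and structure of the paper}
The star $K_{1,l}$ gives the $l$-dimensional cross-polytope. Its Ehrhart zeros were located independently by P. Kirschenhofer, A. Peth\H{o} and R. Tichy \cite{KPT}, and by D. Bump, K.-K. Choi, P. Kurlberg and J. Vaaler \cite{BCKV} in their work on a local Riemann hypothesis. F. Rodriguez-Villegas \cite{RV} gave a general criterion, which requires the numerator of the Ehrhart series to have its zeros on the unit circle. That hypothesis already fails for $K_{2,2}$.

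The zeros attached to graphs were explored by T. Matsui, A. Higashitani, Y. Nagazawa, H. Ohsugi and T. Hibi \cite{MHNOH}. Higashitani, M. Kummer and M. Micha{\l}ek \cite{HKM} then treated complete graphs, $K_{2,l}$ and $K_{3,l}$, using recurrences with positive coefficients to obtain interlacing. M. K\"olbl \cite{Ko} handled $K_{1,1,l}$, $K_{1,2,l}$ and $K_{1,1,1,l}$ in the same way, and gave evidence that this method may not suffice in general.

Our only geometric input is the formula of Higashitani, K. Jochemko and Micha{\l}ek \cite[Theorem 4.1]{HJM}:
\begin{equation}\label{HJM}
\sum_{k\ge0}E_{a,b}(k)t^k=\frac1{(1-t)^{a+b+2}}\sum_{\nu\ge0}\binom{2\nu}\nu\binom a\nu\binom b\nu t^\nu(1+t)^{a+b+1-2\nu}.
\end{equation}

Call a real polynomial {\it Hurwitz} if all its zeros have negative real part. By the Hermite--Biehler theorem \cite[Section 6.3]{RS}, the even and odd parts of a nonconstant Hurwitz polynomial have only simple zeros, all on the imaginary axis. In Section \ref{sec:prod} we write $E_{a,b}$ as a positive combination of products of two cross-polytope polynomials. This leads to a polynomial $W_{a,b}(s)$ of degree $b$, and it suffices to show that $W_{a,b}$ is Hurwitz. Since $W_{a,b}$ makes sense for real $a$, we can deform $a$ down to $b-1$ and induct on $b$, provided that no zero crosses the imaginary axis.

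Crossings at $s=2ix$ are excluded in Section \ref{sec:axis}. For $x^2\ge\frac12$ we express a Tur\'an-type determinant through sums of squares. For $x^2\le\frac12$ we use summation by parts with increasing weights, as in the Enestr\"om--Kakeya theorem \cite{En,Ka}. (On the unit circle, that theorem is paired with the analogue of the Hermite--Biehler theorem in \cite{DR}, for period polynomials.) Section \ref{sec:end} completes the proof.

\section{Ehrhart polynomials as sums of products}\label{sec:prod}
\subsection{The recurrence of the cross-polytope}
Put $s=2k+1$ and define $C_l(s)$ by $\sum_lC_l(s)z^l=(1+z)^k(1-z)^{-k-1}$. Then $\sum_kC_l(2k+1)t^k=(1+t)^l(1-t)^{-l-1}$, and $X_l=C_l(s)$ satisfies
\begin{equation}\label{recs}
(l+1)X_{l+1}=sX_l+lX_{l-1}.
\end{equation}
For real $x$ set $\omega=2x$. The real numbers $p_l:=i^{-l}C_l(i\omega)$ satisfy
\begin{equation}\label{rec}
(l+1)H_{l+1}=\omega H_l-lH_{l-1}.
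\end{equation}
Throughout, $b\ge0$ is an integer, $a\ge0$ is a real number with $a>b-1$, and
$$n=a+b,\qquad N=n+1,\qquad m_z=\frac{\Gamma(z+\frac12)}{\sqrt\pi\,\Gamma(z+1)}.$$
A {\it solution} is a real sequence $H_l$, $l\in a-b+\mathbb Z_{\ge0}$, satisfying \eqref{rec} for $l\ge a-b+1$. Solutions form a two-dimensional space with coordinates $H_a,H_{a+1}$.

We define $H_{a-b-1}$ by \eqref{rec} with $l=a-b$. When $a=b$ this defines only the product $(a-b)H_{a-b-1}$. Only that product occurs below, and the identities we use extend to $a=b$ by continuity.

Let $L$ be the linear map $y^l\mapsto H_l$, and put $\ve_\nu^\ell=L\big(y^{\ell-2\nu}(1+y^2)^\nu\big)$. For a function $\vp$ of $\nu\in\mathbb Z_{\ge0}$ and an integer $B\ge0$, set
$$\av\vp^\ell_{A,B}=\sum_{\nu=0}^B\vp(\nu)\binom A\nu\binom B\nu\ve^\ell_\nu,\qquad
G^\vp_{A,B}=\av\vp^{A+B}_{A,B},\qquad \E(H)=\av m^N_{a,b}.$$
With $Y=\frac{1+t}{1-t}$, the right side of \eqref{HJM} is $\frac1{1-t}\sum_\nu m_\nu\binom a\nu\binom b\nu Y^{N-2\nu}(Y^2-1)^\nu$. Hence
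\begin{equation}\label{EE}
E_{a,b}(-\tfrac12+ix)=i^N\E(p)\qquad\text{for integers } a\ge b.
\end{equation}
We will often use the evident relations
\begin{equation}\label{lower}
A\av\vp^\ell_{A-1,B}=\av{(A-\nu)\vp}^\ell_{A,B},\qquad
B\av\vp^\ell_{A,B-1}=\av{(B-\nu)\vp}^\ell_{A,B}.
\end{equation}

\begin{lem}
Put $\Pi=(A-\nu)(B-\nu)$, $\vp^-(\nu)=\nu^2\vp(\nu-1)$ and $\vp^\flat=\nu^2\vp-\vp^-$. With all brackets taken at $(A,B)$,
\begin{align}
\omega\av{\Pi\vp}^{\ell-1}&=\av{(2\nu+1)\Pi\vp+(\ell+1-2\nu)\vp^-}^\ell,\label{R1}\\
\av{\Pi\vp}^{\ell-2}&=\av{\vp^--\Pi\vp}^\ell,\label{R2}\\
(\ell+1)\av\vp^{\ell+1}&=\omega\av\vp^\ell-\av{(\ell-2\nu)\vp}^{\ell-1}.\label{R3}
\end{align}
Moreover,
\begin{equation}\label{R4}
A\,G^\vp_{A,B-1}=\omega G^\vp_{A-1,B-1}-(A-1)G^\vp_{A-2,B-1}+\tfrac1AG^{\vp^\flat}_{A,B-1},
\end{equation}
and the same holds with the two indices exchanged.
\end{lem}
\begin{proof}
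By \eqref{rec}, $L((1+y^2)F'+yF)=\omega L(F)$. Therefore
\begin{equation}\label{eps}
\omega\ve^{\ell-1}_\nu=(2\nu+1)\ve^\ell_\nu+(\ell-1-2\nu)\ve^\ell_{\nu+1},
\qquad\text{and clearly}\quad \ve^{\ell-2}_\nu=\ve^\ell_{\nu+1}-\ve^\ell_\nu.
\end{equation}
These two relations give \eqref{R3}. They also give \eqref{R1} and \eqref{R2}, because $\Pi\binom A\nu\binom B\nu=(\nu+1)^2\binom A{\nu+1}\binom B{\nu+1}$. Finally, with $\ell=A+B-1$,
\begin{align*}
AB\big(\omega G^\vp_{A-1,B-1}-(A-1)G^\vp_{A-2,B-1}\big)
&=\omega\av{\Pi\vp}^{\ell-1}-\av{\Pi(A-1-\nu)\vp}^{\ell-2}\\
&=\av{(B-\nu)(A^2\vp-\vp^\flat)}^\ell,
\end{align*}
which is \eqref{R4}.
\end{proof}

Since $1^\flat=0$, the recurrence in the second index shows that $G^1_{A,B}=p_BH_A$.

\subsection{The polynomials $W_{a,b}$}
\begin{lem}\label{sum}
Let $\lambda\in\frac12+\mathbb Z$, $\ell\in\{n,N\}$, $0\le J\le b$ and $c_j=\frac{\Gamma(j+\lambda)\Gamma(\ell-j+\lambda)}{j!\,\Gamma(\ell-j+1)}$, where $\ell-J+\lambda>0$. Then
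$$\sum_{j=0}^J(\ell-2j)c_jG^\vp_{\ell-j,j}=(J+\lambda)(\ell-J)c_J\Big\langle\frac\vp{\nu+\lambda}\Big\rangle^\ell_{\ell-1-J,J}.$$
\end{lem}
\begin{proof}
Denote the last bracket by $R_J$, and let $l=\ell-j$. The identity $(j+\lambda)(l-\nu)-(l+\lambda)(j-\nu)=(l-j)(\nu+\lambda)$ and \eqref{lower} give
$$(l-j)G^\vp_{l,j}=(j+\lambda)lR_j-(l+\lambda)jR_{j-1}.$$
After multiplication by $c_j$, this telescopes.
\end{proof}

\begin{prop}\label{prod}
We have $\E(H)=\sum_{j=0}^bq_jp_jH_{N-j}$, where, with $l=N-j$,
$$q_j=\frac{(l-j)m_jm_l\,\xi_j}{\pi(a+\frac12)(b+\frac12)m_am_b},\qquad
\xi_j=\sum_{t\ge0}m_t\xi_{j,t},\qquad
\xi_{j,t}=\frac{(j+\frac12)_t(l+\frac12)_t}{(a+\frac32)_t(b+\frac32)_t}.$$
\end{prop}
\begin{proof}
Expanding $(1-u)^{-1/2}$ in $\pi m_\nu=\int_0^1u^{\nu-1/2}(1-u)^{-1/2}du$ gives
\begin{equation}\label{pf}
\pi m_\nu=\sum_{t\ge0}\frac{m_t}{\nu+t+\frac12}.
\end{equation}
Apply Lemma \ref{sum} with $\vp=1$, $\ell=N$, $J=b$ and $\lambda=t+\frac12$.
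\end{proof}

Using \eqref{recs} for $l\ge a+1$, we define polynomials $U,V,W_{a,b}$ by
\begin{equation}\label{UV}
\sum_{j=0}^bq_jC_j(s)X_{N-j}=U(s)X_{a+1}+V(s)X_a,\qquad W_{a,b}=U+V.
\end{equation}
The polynomial $U$ has the parity of $b$, and $V$ has the opposite parity. Since $q_j\ge0$ and $q_0>0$, the polynomial $W_{a,b}$ has degree $b$ and all its coefficients are positive. Also $\xi_{j,t}\le\xi_{b,t}=(b+\frac12)/(b+t+\frac12)$, so the series for $\xi_j$ converges uniformly in $a$. Thus, for $b\ge1$, the same formulas define $W_{a,b}$ as a continuous function of $a\in[b-1,\infty)$.

If $W_{a,b}(i\omega)=0$, then $U(i\omega)=V(i\omega)=0$ by parity. Taking $X_l=i^{l-a}H_l$, we see that
\begin{equation}\label{crit}
W_{a,b}(i\omega)=0\quad\Longrightarrow\quad \E(H)=0\ \text{ for every solution } H.
\end{equation}

\section{Zeros of $W_{a,b}$ on the imaginary axis}\label{sec:axis}
In this section $b\ge3$, so that $n>5$. We show that the conclusion of \eqref{crit} fails for every $x>0$.

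\subsection{The case $x^2\ge\frac12$}
\begin{prop}\label{large}
If $x^2\ge\frac12$ and a solution $H$ satisfies
\begin{equation}\label{hyp}
\av m^n_{a,b}=\av m^N_{a,b}=0,
\end{equation}
then $H=0$.
\end{prop}

The first equation of \eqref{hyp} has a nonzero solution $H$, so the proposition provides a solution with $\E(H)\neq0$.

Assume \eqref{hyp}. Put $M=ab$ and $\gamma(\nu)=m_\nu/(\nu+1)$. For $\ell\in\{n,N\}$ and $0\le j\le b$, let $g_j,d_j,e_j$ be the values of $G^\vp_{\ell-j,j}$ for $\vp=\gamma,\ \nu\gamma,\ \nu^2\gamma$, so that $d_0=e_0=0$. Set
$$w_j=\frac{\ell-2j}{j(\ell-j)},\qquad r_\ell=\Big\langle\frac{\nu\gamma}{2\nu-1}\Big\rangle^\ell_{a,b}.$$
The dependence of $g_j,d_j,e_j,w_j$ on $\ell$ is suppressed. With $\ell=n$ and $\ell=N$ respectively, define the sums of squares
\begin{align*}
S_n&=\sum_{j=1}^b\frac{N-2j}N(d_j-d_{j-1})^2+\sum_{j=1}^{b-1}w_jd_j^2+\frac{a+1}{Nb}d_b^2,\\
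S_N&=\sum_{j=1}^bw_j\Big(d_j^2+\frac{N+1}{j(N-j)}e_j^2\Big).
\end{align*}

\begin{lem}\label{energy}
$\displaystyle N(S_n+S_N)\le\frac94\sum_{\ell\in\{n,N\}}\frac{\ell^2r_\ell^2}{M+2\ell}.$
\end{lem}
\begin{proof}
Let $f=(2\nu+1)\gamma=2m-\gamma$. From $m_{\nu-1}=2\nu m_\nu/(2\nu-1)$ we get
$$f^-=2\nu^2(\nu+1)\gamma,\qquad f^\flat=-\nu^2\gamma,\qquad
\gamma^-=\nu^2\gamma+\frac32\Big(\nu\gamma+\frac{\nu\gamma}{2\nu-1}\Big).$$
Write $G=G^f$, $G^\flat=G^{f^\flat}$ and
$$\Delta_{A,B}=AB(G_{A,B-1}G_{A-1,B}-G_{A,B}G_{A-1,B-1}),\qquad\Delta_{A,0}=0.$$
We compute $\Delta_{a,b}$ in two ways.

By \eqref{R4} in the second index,
$$\Delta_{A,B}-\Delta_{A,B-1}=\tfrac AB\big(G^\flat_{A-1,B}G_{A,B-1}-G^\flat_{A,B}G_{A-1,B-1}\big).$$
Subtract the analogous formula for the first index, take $(A,B)=(N-j,j)$, and express $G_{A-1,B-1}$ by \eqref{R2}. This gives $\Delta_{n-j,j}-\Delta_{n-j+1,j-1}=I_j+I_j'$, where
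\begin{align*}
I_j&=\tfrac BAe_{j-1}(2d_j+g_j)-\tfrac ABe_j(2d_{j-1}+g_{j-1})&&(\ell=n),\\
I_j'&=\frac{N(A-B)}{(AB)^2}\,e_j\big[(2N+1)e_j+Nd_j-AB(2d_j+g_j)\big]&&(\ell=N).
\end{align*}
For $\ell=n$, \eqref{lower} gives $g_{j-1}-d_{j-1}/A=g_j-d_j/B$ and $d_{j-1}-e_{j-1}/A=d_j-e_j/B$. Expanding with these two relations,
$$I_j=(A-B)(d_j-d_{j-1})^2+\tfrac ABd_j^2-\tfrac BAd_{j-1}^2+T_j-T_{j-1},$$
where $T_j=d_je_j-(d_j+g_j)(Nd_j-e_j)$.

For $\ell=N$, let $T_j'=\av{\nu\gamma}^N_{n-j,j}\av m^N_{n-j,j}$. By \eqref{lower}, the expression $(d_j-e_j/z)\big(d_j+g_j-(e_j+d_j)/z\big)$ equals $T_j'$ at $z=A$ and $T'_{j-1}$ at $z=B$. Hence
$$I_j'=Nw_j\Big(d_j^2+\frac{N+1}{AB}e_j^2\Big)-N(T_j'-T_{j-1}').$$
Let $d,e$ denote $d_b,e_b$ for $\ell=n$. We have $T_0=T_0'=0$, and \eqref{hyp} gives $T_b=de$ and $T_b'=0$. Summing over $j$,
\begin{equation}\label{first}
\Delta_{a,b}=N(S_n+S_N)+de.
\end{equation}

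For the second computation, all brackets are taken at $(a,b)$. Put
$$u=\av{(n-2\nu)\gamma}^{n-1},\quad v=(a-b)\av f^{n-1},\quad y=\av{\Pi\gamma}^{n-1},\quad d^*=\av{\nu\gamma}^N,$$
and $M_1=M+N$, $M_2=M_1+\frac12$. By \eqref{hyp}, $\av\gamma^n=-d$ and $\av\gamma^N=-d^*$. So \eqref{R3}, \eqref{R1} and \eqref{R2} give
\begin{gather*}
\av{(n-2\nu)m}^{n-1}=0,\qquad \omega d=Nd^*-u,\\
\omega y=(M-n)d-Ne+\tfrac32n(d+r_n),\qquad y=M_2d^*+\tfrac32r_N.
\end{gather*}
The first of these shows that $\av{(n-2\nu)f}^{n-1}=-u$. Using \eqref{lower} and \eqref{R2} in the definition of $\Delta_{a,b}$, we obtain
\begin{align*}
\Delta_{a,b}-de&=\tfrac14(u^2-v^2)+d\big[(M-n)d-2Ne\big]\\
&=\tfrac14(u^2-v^2)+2(Nd^*-u)y-(M+2n)d^2-3nr_nd.
\end{align*}
The last two terms together are at most $9n^2r_n^2/(4(M+2n))$. With $u_1=u-4y$, the first two equal
\begin{equation}\label{odd}
\tfrac14(u_1^2-v^2)-4y^2+\frac{2Ny^2-3Nr_Ny}{M_2}.
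\end{equation}
Let $K=4M+3n+2$. The polynomial identity
$$4N\Pi=K(n-2\nu)-(a-b)^2(2\nu+1)-2N(n-2\nu)(\nu+1)$$
gives $4Ny=Ku-(a-b)v$, that is, $Ku_1-(a-b)v=-4(K-N)y$. Also $K^2-(a-b)^2=4M_1(K-N)$. Since
$$(K^2-(a-b)^2)(u_1^2-v^2)\le(Ku_1-(a-b)v)^2,$$
we get $\frac14(u_1^2-v^2)\le(K-N)y^2/M_1=\big(4-\frac{2N+1}{M_1}\big)y^2$. Finally,
$$\frac{2N+1}{M_1}-\frac{2N}{M_2}=\frac{M+2N+\frac12}{M_1M_2}\ge\frac{M+2N}{M_2^2}.$$
Maximizing over $y$ shows that \eqref{odd} is at most $9N^2r_N^2/(4(M+2N))$. Now use \eqref{first}.
\end{proof}

We next eliminate the terms with $j\ge3$. Let $K_\ell$ be the part of $S_\ell$ with $j\le2$, and set
$$F_\ell=\frac1{w_1}\Big(w_1d_1+\frac{\ell-4}{2(2\ell-5)}d_2\Big)^2,\qquad \beta=\frac{5(n+10)}{12(n+2)}.$$

\begin{lem}\label{head}
$\beta(K_n+K_N)\le F_n+F_N$.
\end{lem}
\begin{proof}
Put $\mu_j=m_{j-1}m_{\ell-j-1}$ and $L_\ell=2m_am_br_\ell$. Apply Lemma \ref{sum} with $\vp=\nu\gamma$ and $\lambda=-\frac12$. For $\ell=N$ take $J=b$. For $\ell=n$ take $J=b-1$ and then use \eqref{lower}. This gives
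$$L_N=\sum_{j=1}^bw_j\mu_jd_j,\qquad L_n=\sum_{j=1}^{b-1}w_j\mu_jd_j+\frac{m_am_{b-1}}bd_b.$$
The function $\tau_z=zm_z^2$ increases to $1/\pi$, and $\tau_z-\tau_{z-1}=m_{z-1}^2/(4z)$. By telescoping, $\sum_{j\le J}w_j\mu_j^2=4\tau_J\tau_{\ell-1-J}/(\ell-1)$. Let $\sigma_\ell=4\tau_a\tau_b/(\ell-1)$. By Cauchy--Schwarz, the square of the part of $L_\ell$ with $j\ge3$ is at most $D_\ell'(S_\ell-K_\ell)$, where
$$D_\ell'=(1+\epsilon_\ell)\sigma_\ell-w_1\mu_1^2-w_2\mu_2^2,\qquad\epsilon_N=0,$$
$$\epsilon_n=\frac{n^2-1-a(a+1)}{a(a+1)(2b-1)^2}\le\frac2{a(2b-1)}\le\frac{1.2}M.$$
Lemma \ref{energy} says that $\sum_\ell S_\ell\le\sum_\ell L_\ell^2/D_\ell$, where
$$D_\ell=\frac49\,\sigma_\ell\,\frac{N(\ell-1)}{\ell^2}\Big(1+\frac{2\ell}M\Big).$$
As $M\le n^2/4$, the quantity $\frac94(D_\ell/\sigma_\ell-\epsilon_\ell)$ is at least $1+7/n$ for $\ell=N$, and at least $1+(8n-13.4)/n^2$ for $\ell=n$. Both exceed $1+7/(n+2)$. Further,
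$$w_1\mu_1^2=\frac{\tau_{\ell-2}}{\ell-1}\ge\frac\pi4\sigma_\ell,\qquad
\frac{w_2\mu_2^2}{w_1\mu_1^2}=\frac18-\frac9{8(2\ell-5)^2}\ge\frac18-\frac{0.315}{n+2}.$$
It follows that
$$\frac{D_\ell-D_\ell'}{w_1\mu_1^2}\ge\frac98-\frac{0.315}{n+2}-\frac4\pi\Big(\frac59-\frac{28}{9(n+2)}\Big)\ge0.4176+\frac{3.64}{n+2}\ge\beta.$$
A second use of Cauchy--Schwarz gives
$$\frac{L_\ell^2}{D_\ell}\le\frac{(w_1\mu_1d_1+w_2\mu_2d_2)^2}{D_\ell-D'_\ell}+S_\ell-K_\ell\le\frac{F_\ell}\beta+S_\ell-K_\ell.$$
Summing over $\ell$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Let $z_\ell=\ve_1^\ell$, so that $d_1=e_1=(\ell-1)z_\ell/4$. It suffices to prove $z_n=z_N=0$. Indeed, \eqref{eps} with $\nu=0$ then gives $H_n=\omega H_{n-1}$ and $H_{n+1}=\omega H_n$. Thus $0=z_N=(1+\omega^2)H_{n-1}$, and $H=0$.

Suppose first that $n\le11$. We have $K_\ell\ge c_\ell d_1^2+w_2d_2^2$, where $w_1/c_\ell$ equals $\frac{n^2-n-2}{2n^2-3n-1}$ for $\ell=n$ and $\frac n{2n+2}$ for $\ell=N$. Both are at most $0.53$. By Cauchy--Schwarz, $F_\ell\le(0.53+\frac18)K_\ell$. Since $\beta>0.67$, Lemma \ref{head} forces $K_n=K_N=0$, so $z_n=z_N=0$.

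Now let $n>11$. Multiply all $d_j,e_j$ by $4/(n-1)$, and put
$$t_N=xz_n,\qquad t_n=\frac{(2x^2-\frac12)z_n-Nxz_N}{n-1}.$$
Since $\gamma(1)=\frac14$ and $\gamma(2)=\frac18$, the relations \eqref{eps} with $\nu=1$ show that $d_2=t_\ell+z_\ell/2$ for both $\ell$, and that $e_2=2t_N-z_N$ for $\ell=N$. Dropping the subscripts on $z$ and $t$, we have
\begin{align*}
K_n&=\Big(\frac{n-1}{n+1}+\frac{n-2}{n-1}\Big)z^2+\frac{n-3}{n+1}\Big(t-\frac z2\Big)^2+\frac{n-4}{2(n-2)}\Big(t+\frac z2\Big)^2,\\
K_N&=\frac{2(n+1)}{n-1}z^2+\frac{(n-3)(n+2)}{(n-1)^2}\Big(t-\frac z2\Big)^2+\frac{n-3}{2(n-1)}\Big(t+\frac z2\Big)^2.
\end{align*}
Also $F_\ell=c\,(z+(1-\varsigma)d_2/4)^2$, where $(c,\varsigma)$ is $\big(\frac{n-2}{n-1},\frac{n+2}{(n-2)(2n-5)}\big)$ for $\ell=n$ and $\big(\frac n{n-1},\frac3{2n-3}\big)$ for $\ell=N$. In both cases $c(1-\varsigma)\le1$, so convexity gives $F_\ell\le(z+d_2/4)^2+c\varsigma z^2$. Here $c\varsigma/\beta$ is at most $1.2/(n-1)$ and $4.2/(n-1)$ respectively. Comparing coefficients, for both $\ell$ we get
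$$\frac{n+1}{n-3}\Big(K_\ell-\frac{F_\ell}\beta\Big)\ge\Big(2+\frac3{n-3}\Big)z^2+\Big(t-\frac z2\Big)^2+\frac12\Big(t+\frac z2\Big)^2-C\Big(\frac{9z}8+\frac t4\Big)^2,$$
where $C=\frac{12}5\big(1-\frac{4n-32}{(n+10)(n-3)}\big)\le\frac{12}5$. Put $T=t_n^2+t_N^2$. Expanding and using Lemma \ref{head},
\begin{equation}\label{fin}
0\ge1.35\,T-\Big(0.6625-\frac{12}{n+10}\Big)(z_n^2+z_N^2)-\Big(\frac12+\frac{9C}{16}\Big)(z_nt_n+z_Nt_N).
\end{equation}
Both coefficients in parentheses are positive, and the second is at most $1.85$.

Since $x^2\ge\frac12$, we have $z_n^2\le2t_N^2$ and $|z_N|\le\frac2N|t_N|+\frac{n-1}N\sqrt2|t_n|$. Hence $z_N^2\le\frac2Nt_N^2+2t_n^2$. It follows that $z_n^2+z_N^2\le2(1+\frac1N)T$ and
$$z_nt_n+z_Nt_N=\frac{(2x^2-\frac12)z_n^2-2z_Nt_N}{n-1}\le\frac{(2+2\sqrt2)T}{n-1}.$$
So the right side of \eqref{fin} is at least
$$\Big(0.025+\frac{24}{n+10}-\frac{1.325}{n+1}-\frac{8.94}{n-1}\Big)T.$$
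The coefficient is positive, because $\frac{24}{n+10}\ge\frac{11.4}{n-1}$. Thus $T=0$ and $z_n=z_N=0$.
\end{proof}

\subsection{The case $x^2\le\frac12$}
\begin{prop}\label{small}
If $0<x\le1/\sqrt2$, then some solution $H$ has $\E(H)>0$.
\end{prop}

In this subsection $l$ always denotes $N-j$. Put $\rho_z=\Gamma(\frac{z+1}2)/\Gamma(\frac z2+1)$, $h_z=\rho_z^2$ and $\vartheta_z=\sqrt{2\pi}\,m_z/\rho_z$.

Watson \cite{Wa} proved that $\theta(z)=\Gamma(z+1)^2/\Gamma(z+\frac12)^2-z$ decreases to $\frac14$ for $z\ge0$. Since $(z+\theta(z))(z+\frac12+\theta(z+\frac12))=(z+\frac12)^2$, it follows that $\theta(z)\le\frac14+\frac1{16z+12}$. Hence
$$\frac2{h_z}=z+\frac12+\delta_z,\qquad0\le\delta_z\le\frac1{4z+6},\qquad\vartheta_z^2=\frac{z+\frac12+\delta_z}{z+\theta(z)},$$
and $\delta_z$ is decreasing, as is $h_z$. In particular $\vartheta_0=\sqrt2$, and $0\le\vartheta_z-1\le\frac1{7z}$ for $z=1$ and for $z\ge2$.

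Set $P_j=\sqrt\pi\,p_j/\rho_j$ and $Q_j=H_l/\rho_l$. Then $P_{-1}=0$, $P_0=1$, and \eqref{rec} becomes
\begin{equation}\label{PQ}
P_{j+1}+P_{j-1}=xh_jP_j\quad(j\ge0),\qquad Q_{j+1}+Q_{j-1}=xh_lQ_j\quad(0\le j\le b).
\end{equation}
By Proposition \ref{prod}, $\E(H)$ is a positive multiple of
\begin{equation}\label{target}
x\sum_{j=0}^b\xi_j(h_j-h_l+\eta_j)P_jQ_j,\qquad
\eta_j=\frac{h_jh_l}2\big[(\vartheta_j\vartheta_l-1)(l-j)+\delta_j-\delta_l\big]\ge0.
\end{equation}

To view \eqref{PQ} as a sequence of rotations, define for $\alpha\ge0$, with $\sin\psi=\tanh\alpha$,
\begin{align*}
Z_j(\alpha)&=i^j\,\frac{P_je^{-i\psi/2}+iP_{j+1}e^{i\psi/2}}{\sqrt{\cos\psi}}\\
&=\frac{i^je^{i\pi/4}}{\sqrt2}\Big(e^{-\alpha/2}(P_j+P_{j+1})+ie^{\alpha/2}(P_{j+1}-P_j)\Big).
\end{align*}
Define $Y_j(\alpha)$ in the same way from $Q\ne0$. Let $\sin\psi_j=\tanh\alpha_j=xh_j/2$ for $j\ge1$, and $\sin\psi_j'=\tanh\alpha_j'=xh_l/2$ for $0\le j\le b$. Then $\alpha_j\le x/j$ and
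$$0<\alpha_0'<\dots<\alpha_b'<\alpha_b<\dots<\alpha_1.$$
The two formulas for $Z_j$, together with \eqref{PQ}, give
\begin{equation}\label{rot}
Z_j(\alpha_j)=e^{i\psi_j}Z_{j-1}(\alpha_j),\qquad
\Big|\frac{d\log Z_j}{d\alpha}\Big|=\frac12,\qquad
P_j\sqrt{\cos\psi}=\Re\big(i^{-j}e^{-i\psi/2}Z_j\big).
\end{equation}
The same holds for $Y$ and $Q$, with $\alpha_j'$ and $\psi_j'$.

\begin{lem}\label{asy}
Let $R=\sqrt\pi/|\Gamma(\frac12+ix)|$ and $\Phi_j=x\log(2j+2)-\arg\Gamma(\frac12+ix)$.
\begin{enumerate}
\item[i).] For $j\ge1$ and a suitable branch of the argument,
$$\big|\log|Z_j(\alpha_j)|-\log R\big|\le\frac{\alpha_j}2,\qquad|\arg Z_j(\alpha_j)-\Phi_j|\le\frac{\alpha_j}2+\frac{0.18x}{(j+1)^2}.$$
\item[ii).] We have
$$c:=1-ix\sum_{j\ge0}(\vartheta_j-1)h_ji^jP_j=\frac{\sqrt\pi\,\Gamma(1-ix)}{\Gamma(\frac12-ix)}.$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $k=-\frac12+ix$ and $C_j=C_j(2ix)$. Darboux's method gives
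$$C_j=\frac{(2j)^k}{\Gamma(k+1)}+(-1)^j\frac{(2j)^{-k-1}}{\Gamma(-k)}+o(j^{-1/2}).$$
Hence $Z_j(0)=\sqrt\pi(2j)^{ix}/\Gamma(\frac12+ix)+o(1)$. For $r\ge2$ and $z=r+\frac12$ we have
$$-\frac x{4z^3}\le\psi_r-\frac xz\le\frac x{10z^3},\qquad0\le\log\frac{r+1}r-\frac1z\le\frac1{11z^3}.$$
Therefore $\sum_{r>j}|\psi_r-x\log\frac{r+1}r|\le0.18x/(j+1)^2$. Applying \eqref{rot} from the index $j$ to infinity proves i).

For ii), note that $D_j:=Z_j(0)-Z_{j-1}(0)=ixh_ji^jP_j$, that $Z_{-1}(0)=1$, and that $\vartheta_jD_j=\sqrt2\pi ix\,m_jC_j$. The beta integral for $m_j$ gives
$$\sum_jm_jC_jz^j=(1-z)^{-1/2}\,{}_2F_1\Big(\tfrac12,\tfrac12-ix;1;\frac{-2z}{1-z}\Big).$$
Let $z\to1^-$. By the connection formula \cite[(15.8.2)]{NIST} and the asymptotics of $Z_j(0)$,
\begin{align*}
\sum_j\vartheta_jD_jz^j&=-\frac{\sqrt\pi\,\Gamma(1-ix)}{\Gamma(\frac12-ix)}+c_1(1-z)^{-ix}+o(1),\\
\sum_jD_jz^j&=-1+(1-z)\sum_jZ_j(0)z^j=-1+c_2(1-z)^{-ix}+o(1)
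\end{align*}
for some constants $c_1,c_2$. Since $\sum(\vartheta_j-1)D_j$ converges absolutely, $c_1=c_2$, and ii) follows.
\end{proof}

We need a few numerical facts, valid for $0<x\le1/\sqrt2$:
\begin{gather}
0<-\arg\Gamma(\tfrac12+ix)\le0.886,\qquad\arg c\le0,\qquad-\arg\Gamma(\tfrac12+ix)-\arg c\le1.48,\label{num1}\\
0.69\le|\Gamma(1+ix)|\le1-0.6x^2.\label{num2}
\end{gather}
For \eqref{num1}, use $\arg\Gamma(z+ix)=x\frac{\Gamma'}\Gamma(z)+\sum_{r\ge0}\big(\frac x{z+r}-\arctan\frac x{z+r}\big)$. This gives $-\arg c=\sum_r\big(\arctan\frac x{r+1/2}-\arctan\frac x{r+1}\big)\ge0$. The other two functions increase, because $\Re\frac{\Gamma'}\Gamma(\frac12+ix)<-0.45$ and $\Re\frac{\Gamma'}\Gamma(1+ix)>-0.58$. Their values at $1/\sqrt2$ are $0.885\ldots$ and $1.476\ldots$. For \eqref{num2}, the function $|\Gamma(1+ix)|=\prod_{r\ge1}(1+x^2/r^2)^{-1/2}$ is decreasing and convex in $x^2$, and equals $0.698\ldots$ at $x^2=\frac12$.

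Write $\tilde P_j=(-1)^{\lfloor j/2\rfloor}P_j$, and similarly $\tilde Q_j$.

\begin{lem}\label{sign}
If $\tilde P_j\ge0$ for all odd $j\le b$, then \eqref{target} is positive for some solution. Otherwise $b\ge13$ and $\Phi_b\ge3.14$.
\end{lem}
\begin{proof}
We have $\tilde P_{j+1}-\tilde P_{j-1}=(-1)^jxh_j\tilde P_j$, and likewise for $\tilde Q$ with $h_l$. In the first case the terms $\tilde P_j$ with even $j\le b$ are therefore nonincreasing. Let $j_0\le b$ be the last even index with $\tilde P_{j_0}\ge0$, and choose $\tilde Q_{j_0}=0$, $\tilde Q_{j_0\pm1}=1$.

Let $\sigma$ and $\sigma'$ be the sums of $xh_l$ over even and over odd $j\in[0,b]$. Since
\begin{equation}\label{lsum}
\sum_{j=0}^b\frac1{l+\frac12}\le\log\frac{N+1}{a+1}\le\log\Big(2+\frac1b\Big),
\end{equation}
we have $\sigma+\sigma'\le1.2$. The maximum $\mu$ of $|\tilde Q_j-1|$ over odd $j$ thus satisfies $\mu\le\sigma\sigma'(1+\mu)\le0.36(1+\mu)$, so $\mu<1$. Hence the odd terms of $\tilde Q$ are positive and the even terms decrease. It follows that $P_jQ_j\ge0$ for all $j\le b$, and $P_1Q_1>0$.

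For odd $j$, \eqref{rot} shows that $\tilde P_j$ has the sign of $\sin(\arg Z_j(\alpha_j)-\psi_j/2)$. By Lemma \ref{asy} this angle is positive, since $\Phi_j\ge x\log4$. It is at most
$$\Phi_j+\frac{\alpha_j-\psi_j}2+\frac{0.13}{(j+1)^2},$$
which is at most $\Phi_j+0.06$, and at most $\Phi_j+0.001$ for $j\ge11$. By \eqref{num1}, $\Phi_9<3.01$ and $\Phi_{11}<3.134$. So $\tilde P_j<0$ forces $j\ge13$ and $\Phi_j\ge3.14$.
\end{proof}

From now on we assume $b\ge13$ and $\Phi_b\ge3.14$. The Casoratian
$$\Omega_j:=P_{j+1}Q_j-P_jQ_{j+1}=\Im\big(Z_j(\alpha)\overline{Y_j(\alpha)}\big)\qquad(\text{any }\alpha)$$
satisfies $\Omega_j-\Omega_{j-1}=x(h_j-h_l)P_jQ_j$. We choose the solution with
$$Y_b(\alpha_b)=-iZ_b(\alpha_b)/|Z_b(\alpha_b)|^2,$$
so that $\Omega_b=1$. Summing by parts, \eqref{target} equals
\begin{equation}\label{abel}
\xi_0\Sigma_0+\sum_{j=1}^b(\xi_j-\xi_{j-1})\Sigma_j,\qquad\Sigma_j=1-\Omega_{j-1}+x\sum_{r=j}^b\eta_rP_rQ_r.
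\end{equation}

\begin{lem}\label{tails}
With $\kappa_j=\frac{l-j+1}{(j-\frac14)(l+\frac32)}$, the following hold.
\begin{enumerate}
\item[i).] $\Sigma_j\ge-1.46\,x\kappa_j$ for $1\le j\le b$.
\item[ii).] For some $\Theta$ with $2.55\le\Theta\le x\log(2b+2)+1.48+\frac3{4b}$,
$$\Sigma_0\ge1-|\Gamma(1+ix)|\cos\Theta-\frac xb(0.65\log b+3.2).$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z=|Z_b(\alpha_b)|$. By \eqref{rot}, for $1\le j\le b$ and $-1\le r\le b$,
$$|Z_{j-1}(\alpha_j)|\le e^{(\alpha_j-\alpha_b)/2}Z,\qquad
|Y_{j-1}(\alpha_j)|\le\frac{e^{(\alpha_j+\alpha_b)/2-\alpha_j'}}Z,\qquad
|Y_r(0)|\le\frac{e^{\alpha_b/2}}Z.$$
Hence $|\Omega_{j-1}|\le e^{\alpha_j-\alpha_j'}$. Next, $|P_j|$ and $|P_{j-1}|$ are at most $|Z_{j-1}(\alpha_j)|\sqrt{\cosh\alpha_j}$, and $e^{\alpha_j}\cosh\alpha_j\le(1-2x/\pi)^{-1}\le1.35^2$. For $j>b$ we use instead $|Z_j(\alpha_j)|\le e^{\alpha_b/2}Z$. We obtain
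\begin{equation}\label{135}
|P_jQ_r|\le1.35\qquad(j\ge0,\ -1\le r\le b).
\end{equation}

For i), we have
$$\Omega_{j-1}-1\le\frac{e^{2(\alpha_j-\alpha_j')}-1}2\le\frac{x(h_j-h_l)}{2-xh_j}\le\frac{x(l-j)}{(j-\frac14)(l+\frac12)}\le x\kappa_j.$$
For $j\ge1$ the square bracket in \eqref{target} is at most $(l+2)/(7j)$. As $l>13$, this gives $\eta_j\le0.3175/(j(j+\frac12))$, and so
$$\sum_{r=j}^b\eta_r\le0.3175\Big(\frac1{j-\frac14}-\frac1{b+\frac34}\Big)\le0.3175\,\frac{b+\frac32}{b+\frac34}\,\kappa_j\le0.335\,\kappa_j.$$
With \eqref{135}, this proves i).

For ii), note that $Y_{-1}(0)=Q_0-iQ_{-1}$. Put $Q_j^*=\Re(i^j\overline{Y_{-1}(0)})$, so that $Q^*_{j+1}=-Q^*_{j-1}$ and $Q^*$ agrees with $Q$ at $j=-1,0$. Then
$$\Sigma_0=1-\Im\big(c\,\overline{Y_{-1}(0)}\big)+x\sum_{j=0}^b\eta_jP_jQ_j-x\sum_{j\ge0}(\vartheta_j-1)h_jP_jQ_j^*.$$
For $j\le b$, \eqref{PQ} gives $|Q_j-Q_j^*|\le\lceil j/2\rceil xh_l\max_{r<j}|Q_r|$. Also
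$$-\frac{(\vartheta_j-1)(j+0.52)}{l+\frac12}\le\frac{\eta_j}{h_j}-(\vartheta_j-1)\le\frac{\vartheta_j/7+\delta_j}{l+\frac12}.$$
Both numerators are at most $0.37$ for $j=0$ and $0.27$ for $j\ge1$, while $2x(\vartheta_j-1)\lceil j/2\rceil\le0.21$. By \eqref{135}, the difference of the two sums is in absolute value at most
$$1.35x\Big(\sum_{j=0}^b\frac{0.96}{(j+\frac12)(l+\frac12)}+\sum_{j>b}\frac2{7j^2}\Big)\le\frac xb(0.65\log b+2.17).$$
Here we used partial fractions and \eqref{lsum}, which give
$$\sum_{j=0}^b\frac1{(j+\frac12)(l+\frac12)}\le\frac{\log(b+1)+2.74}{2b+1}\le\frac{\log b+2.74}{2b}.$$

Now write $\Im(c\,\overline{Y_{-1}(0)})=|c\,Y_{-1}(0)|\cos\Theta$ with $\Theta=\arg Y_{-1}(0)+\frac\pi2-\arg c$. We have $|c|=R\,|\Gamma(1+ix)|$. By \eqref{rot} and Lemma \ref{asy}, $|c\,Y_{-1}(0)|$ differs from $|\Gamma(1+ix)|$ by at most $e^{\alpha_b}-1\le1.02x/b$, and
$$\Big|\Theta-\Phi_b+\arg c+\sum_{j=0}^b\psi_j'\Big|\le\alpha_b+\frac{0.18x}{(b+1)^2}\le\frac3{4b}.$$
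By \eqref{lsum}, $0\le\sum\psi_j'\le0.53$. The bounds on $\Theta$ now follow from \eqref{num1} and $\Phi_b\ge3.14$.
\end{proof}

\begin{lem}\label{loss}
We have $1\le\xi_0\le\xi_1\le\dots\le\xi_b$, and
$$1.46\sum_{j=1}^b(\xi_j-\xi_{j-1})\kappa_j\le\frac{2.6\sqrt b+1.46\log b+7.2}b.$$
\end{lem}
\begin{proof}
We have $\xi_{j,0}=1$ and, for $t\ge1$,
$$D_{j,t}:=\xi_{j,t}-\xi_{j-1,t}=\frac{t(l-j+1)(j+\frac12)_{t-1}(l+\frac32)_{t-1}}{(a+\frac32)_t(b+\frac32)_t}>0.$$
Since $m_1D_{j,1}\le1/(b+\frac32)$ and $\kappa_j\le1/(j-\frac14)$, the term $t=1$ contributes at most $(\log b+1.12)/b$ to the sum.

Let $t\ge2$, and put
$$\chi_j=\frac{(b+\frac12)(a+\frac52)}{(j+\frac12)(l+\frac32)}-1=\frac{(b-j)(a+2-j)}{(j+\frac12)(l+\frac32)}.$$
From $j+\frac12\le2(j-\frac14)$ and $l-j+1\le2(a+2-j)$ we get $(b-\frac14)\kappa_j\le1+4\chi_j$. Moreover,
$$\frac{D_{j,t}}{(j+\frac12)(l+\frac32)}=\frac t{t-1}\Big(\frac{\xi_{j,t}}{(j+\frac12)(l+\frac12)}-\frac{\xi_{j-1,t}}{(j-\frac12)(l+\frac32)}\Big).$$
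Sum over $j$ and discard the multiple of $\xi_{0,t}$, which is negative. Using $a+\frac32>b+\frac12$ and $\xi_{b,t}=(b+\frac12)/(b+t+\frac12)$, we obtain
$$\sum_{j=1}^bD_{j,t}\chi_j\le\xi_{b,t}\Big(\frac t{t-1}\cdot\frac{b+\frac32}{b+\frac12}-1\Big)=\frac1{t-1}.$$
Now $\sum_{t\ge2}m_t/(t-1)=\frac12+\log2<1.2$. By \eqref{pf} and Watson's bound,
$$\sum_{t\ge2}m_t\xi_{b,t}\le\pi(b+\tfrac12)m_b-1.46\le\sqrt{\pi(b+1)}-1.46.$$
So the terms with $t\ge2$ contribute at most
$$\frac{\sqrt{\pi(b+1)}+3.34}{b-\frac14}\le\frac{\sqrt{\pi b}+3.8}b.$$
Adding the two contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
By Lemma \ref{sign} we may assume $b\ge13$ and $\Phi_b\ge3.14$. Let
$$\Lambda(b)=\frac{2.6\sqrt b+2.2\log b+10.5}b.$$
By \eqref{num2}, $1-|\Gamma(1+ix)|\cos\Theta\ge0.6x^2+0.69(1-\cos\Theta)$. By Lemmas \ref{tails} and \ref{loss}, \eqref{abel} is therefore positive as soon as
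\begin{equation}\label{last}
0.69(1-\cos\Theta)>x\Lambda(b)-0.6x^2.
\end{equation}
This is trivial if $0.6x>\Lambda(b)$, so assume $0.6x\le\Lambda(b)$. We bound $\Theta$ by Lemma \ref{tails}. For $b\le120$ we use $x\le1/\sqrt2$. For $b>120$ we use $x\le\Lambda(b)/0.6$ and the fact that $\Lambda(b)\log(2b+2)$ decreases. Recalling that $\Theta\ge2.55$, and maximizing the right side of \eqref{last} over $x\le1/\sqrt2$, we find:
\begin{center}
\begin{tabular}{c|c|c|c|c}
$b$&$\Lambda(b)\le$&$\Theta\le$&left side $\ge$&right side $\le$\\\hline
$13$--$17$&$1.97$&$4.06$&$1.108$&$1.094$\\
$18$--$30$&$1.55$&$4.43$&$0.88$&$0.80$\\
$31$--$60$&$1.05$&$4.89$&$0.56$&$0.45$\\
$\ge61$&$0.66$&$5.37$&$0.26$&$0.19$
\end{tabular}
\end{center}
Thus \eqref{last} holds in every case.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:end}
We use one elementary fact. Suppose that $U+V$ is a nonconstant Hurwitz polynomial, with $U$ and $V$ of opposite parity. For $\Re s>0$ we have $|(U+V)(s)|>|(U+V)(-s)|=|U(s)-V(s)|$, so $\Re(V/U)>0$. Hence, for $c,c'>0$,
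\begin{equation}\label{routh}
(csU+V)+c'U\quad\text{is Hurwitz.}
\end{equation}
Indeed, its quotient by $U$ has positive real part for $\Re s>0$. A zero on the imaginary axis would, by parity, be a common zero of $U$ and $V$. In particular, starting from $C_1+C_0=s+1$, \eqref{recs} shows that $C_{l+1}+C_l$ is Hurwitz for all $l\ge0$.

\begin{thm}\label{hur}
For all integers $a\ge b\ge0$, the polynomial $W_{a,b}$ is Hurwitz.
\end{thm}
\begin{proof}
For $b\le2$ it has degree at most $2$ and positive coefficients, so it is Hurwitz. Let $b\ge3$, and assume that $W_{b,b-1}=U+V$ is Hurwitz.

The formula for $q_j$ is symmetric in $a$ and $b$, and $q_b=0$ when $a=b-1$. So the left side of \eqref{UV} is the same for the pairs $(b-1,b)$ and $(b,b-1)$. Substituting $X_{b+1}=(sX_b+bX_{b-1})/(b+1)$ gives
$$W_{b-1,b}=\Big(\frac{sU}{b+1}+V\Big)+\frac{bU}{b+1},$$
which is Hurwitz by \eqref{routh}.

For real $a>b-1$ we have $W_{a,b}(0)>0$. By \eqref{crit} and Propositions \ref{large} and \ref{small}, $W_{a,b}(2ix)\ne0$ for $x>0$, and by conjugation also for $x<0$. The polynomials $W_{a,b}$, $a\ge b-1$, have constant degree and vary continuously. They are therefore all Hurwitz.
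\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By symmetry, assume $a\ge b$. By \eqref{EE}, Proposition \ref{prod} and \eqref{UV},
$$E_{a,b}(k)=\sum_{j=0}^bq_jC_j(s)C_{N-j}(s)=U(s)C_{a+1}(s)+V(s)C_a(s).$$
By parity this equals $\frac12\big(F(s)+(-1)^NF(-s)\big)$, where $F=W_{a,b}\cdot(C_{a+1}+C_a)$. The polynomial $F$ is Hurwitz of degree $N\ge1$ by Theorem \ref{hur}. The Hermite--Biehler theorem shows that the zeros of $E_{a,b}$ are simple and satisfy $\Re s=0$, that is, $\Re k=-\frac12$.
\end{proof}

\noindent{\bf Remark.} The conjecture in \cite{HKM} also concerns graphs with three or more parts, and its second half predicts that $E_{a-1,b}$ and $E_{a,b}$ interlace for $a\ge b$. We make no claim about either question here.

\end{document}
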